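\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\title{Curved cyclic algebras and their unstable characteristic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
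Lazarev and Schedler classified nontrivially curved cyclic $A_\infty$-
and $L_\infty$-algebras over a field, and computed the stable homology
of the Lie superalgebras of symplectic vector fields which govern
them. We extend the classification to any commutative dg base, with
explicit complete invariants, and replace the stable computation by
results in finite dimension. We find the optimal stable range. In the
presence of $2n$ even and $m\geq1$ odd variables, we compute the
cohomology in every degree and every weight below $m-2n$. Finally, we
show that adding one odd variable kills every unstable homology class,
whereas for $m\geq1$ no number of even variables does so.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A cyclic $A_\infty$- or $L_\infty$-structure on an inner product space
$V$ is an odd square-zero element of the Lie superalgebra $\g(V)$ of
formal symplectic vector fields on $\Pi V$, noncommutative in the first
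case. It therefore has a characteristic class in the homology of
$\g(V)$, and Kontsevich \cite{K1,K2} showed how to describe the stable
part of such classes by graphs.

Lazarev and Schedler \cite{LS} developed this theory for curved
algebras, that is, for vector fields which need not vanish at the
origin. They gave a normal form for algebras with nonzero curvature
\cite[Theorem 2.8]{LS}. They proved that the homology of $\g(V)$ tends
to a graph homology when one of $V_0,V_1$ grows and the other is fixed,
and that this graph homology is spanned by disjoint unions of stars
with an odd number of edges, only one edge being allowed in the
$L_\infty$ case \cite[Theorems 3.12 and 3.18]{LS}. In finite dimension,
they showed that the classes of positive degree which come from vector
fields vanishing at the origin die in $\g(V\oplus W)$ if $W_0\neq0$
\cite[Theorem 4.3]{LS}.

Here we strengthen each of these results. Write $m=\dim V_0$ and
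$2n=\dim V_1$. The cohomology of $\g(V)$ has a degree $i$ and a weight
$w$, and constant vector fields have weight $-1$. Theorem
\ref{classthm} classifies curved cyclic structures with unimodular
curvature over any commutative dg algebra. The invariants are certain
sums over trees $\sigma_j$. Even over $\CC$ they amend the invariants
given in \cite{LS}; see Example \ref{correx}. Theorem \ref{rangethm}
says that the cohomology of $\g(V)$ is already the graph cohomology,
freely generated by the $\sigma_j$, whenever
\[
 i\leq 2n\qquad\text{or}\qquad i+w\leq m-2 .
\]
For all $m\geq1$ and $n\geq0$ this fails at the corner $i=2n+1$,
$i+w=m-1$ of the remaining quadrant. Theorem \ref{lowthm} goes past the
stable range. For $m\geq1$ it computes all of the cohomology of weight
$w<m-2n$, and all of the cohomology once $\sigma_0$ is inverted.

Our last result, Theorem \ref{stabthm}, determines the stability maps.
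If $W_0\neq0$, then \emph{every} homology class of $\g(V)$ which dies
in the limit is already dead in $\g(V\oplus W)$. For $V_0\neq0$ the
condition $W_0\neq0$ is also necessary.

The idea is to regard the Chevalley--Eilenberg complex of $\g(V)$ as
the algebra of functions on the derived space of curved cyclic
structures. Where the curvature is nonzero, it reduces to the de Rham
complex along the quadrics $(v,v)=\text{const}$, with the higher
$\sigma_j$ adjoined. The locus of zero curvature contributes a local
cohomology term, whose weights are bounded below.

For $m=0$ in the $L_\infty$ case, stability in a range of degrees goes
back to Guillemin and Shnider \cite{GS}, and the nonpositive weights
were treated by Gelfand, Kalinin and Fuks \cite{GKF}. We claim no
novelty for the stable range in that case. Hamilton \cite{Ha} proved
the super version of Kontsevich's uncurved theorem. Hamiltonian
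superalgebras in a few odd variables were studied by Fuks and Leites
\cite{FL} and, by computer, by Kornyak \cite{Ko}. For the superalgebra
of all vector fields, where only weight zero occurs, see
\cite{FL,AF,Pi}. Our Lemma \ref{contrlem} is \cite[Lemma 2.17]{LS} over
a general base. We also borrow the use of an algebra with an odd trace
(cf.\ \cite{Ba}), the periodic complex of a tensor algebra \cite{LQ},
and the twisted de Rham complex of Gauss--Manin theory \cite{Ph}.

\subsection{Notation and conventions}
Spaces are $\ZZ/2$-graded over $\CC$, and $\Pi$ reverses parity. Signs
depend on parity alone. A cdga is a unital commutative differential
$\ZZ/2$-graded algebra. The letters $V,W$ denote finite-dimensional
spaces with nondegenerate even graded symmetric forms. We put
$P=\Pi V^*$, so that $P$ has $2n$ even and $m$ odd generators.

Let $F$ be the tensor algebra functor $T$ in the $A_\infty$ case and
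the symmetric algebra functor $S$ in the $L_\infty$ case. Statements
apply to both cases unless we specify one. Put $F_\natural=F/[F,F]$,
let $\g_k$ be the part of $F_\natural(P)$ of word length $k$, and let
$\g=\g(V)=\prod_{k\geq1}\g_k$. We use two standard facts \cite{K1,Gi}.
First, the Hamiltonian derivations $X_f$ identify $\g$ with the Lie
superalgebra of cyclic derivations of $\hat F(P)$. The bracket is
$\{f,g\}=X_f(g)$ modulo constants, and
$\{\g_k,\g_l\}\subseteq\g_{k+l-2}$. Second, in the $A_\infty$ case each
$X_f$ annihilates the element $\rho\in P\otimes P\subset T(P)$ given by
the form.

For a cdga $R$, we write $R\otimes\g$ for $\prod_kR\otimes\g_k$, and
$V(R)$ for the even part of $R\otimes V$. An element $y\in V(R)$ defines
an odd constant derivation $\partial_y$ of $R\otimes F(P)$. The
\emph{curvature} of an odd element $h=\sum h_k\in R\otimes\g$ is the
$v\in V(R)$ with $X_{h_1}=\partial_v$. We call $h$ a \emph{curved cyclic
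structure over $R$} if
\[
 \Theta(h):=dh+\tfrac12\{h,h\}
\]
is zero. We call $v$ \emph{unimodular} if $(v,v')=1$ for some
$v'\in V(R)$.

Let $B=B(V)=S(\Pi\g^*)$ be the continuous Chevalley--Eilenberg complex,
and $H(V)$ its cohomology. The tautological element of $B\otimes\g$ is
the universal curved cyclic structure. A coordinate on $\g_k$ has
\emph{degree} $i=1$, \emph{weight} $w=k-2$ and \emph{arity}
$a=i+w=k-1$. The differential preserves $w$ and raises $i$ and $a$ by
one. Each homogeneous component of $B$ is finite-dimensional, and the
homology of $\g$ is the dual of $H(V)$.

\section{Gauge equivalence classes over a commutative dg algebra}
\subsection{A sum over trees}
Let $\tau$ be an odd letter. For $y\in V(R)$, let
$\phi_y:R\otimes F(P)\to R\otimes F(\tau)$ be the $R$-algebra map
determined by
\[
 \phi_y(P)\subseteq R\tau,\qquad \partial_\tau\phi_y=\phi_y\partial_y .
\]
For $k\geq1$, the word $\tau^k$ is nonzero in $F_\natural(\tau)$ exactly
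when $k=2j+1$ with $j\in J$, where $J=\{0,1,2,\dots\}$ in the $A_\infty$
case and $J=\{0\}$ in the $L_\infty$ case. For such $k$ and
$f\in R\otimes\g_k$, write $\phi_y(f)=f\langle y\rangle\tau^k$. We
normalize Hamiltonians so that $h_1\langle y\rangle=(v,y)$. If $\mu_l$
denotes the $l$-ary operation encoded by $h$, then
$h_k\langle y\rangle$ is a fixed nonzero multiple of
$(\mu_{k-1}(y,\dots,y),y)$.

Let $t$ be an even variable. For $y\in V(R[[t]])$ and
$f\in R\otimes\g$, put
$f[y]=\sum_{j\in J}t^jf_{2j+1}\langle y\rangle$. Given an odd $h$,
consider the function
\[
 I(y)=h[y]-\tfrac12(y,y).
\]
Modulo $t$ it is $(v,y)-\frac12(y,y)$. Solving order by order in $t$,
we find a unique critical point $y_*=v+O(t)$.

\begin{definition}
The series $\sigma(h)=\sum_{j\in J}\sigma_j(h)t^j$ is the critical value
$I(y_*)$. We also write $q=\sigma_0=\frac12(v,v)$.
\end{definition}

As usual, the critical value is a sum over trees, with a vertex of
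valence $2l+1$ contributing $t^lh_{2l+1}$. The trees in $\sigma_j$ have
$2j+2$ vertices. Hence the universal $\sigma_j\in B$ is even, of degree
$2j+2$ and weight $-2$. For $j\geq1$,
\begin{equation}\label{leadeq}
 \sigma_j=h_{2j+1}\langle v\rangle+
 (\text{terms in $h_1,h_3,\dots,h_{2j-1}$, at least quadratic in
 $h_{\geq3}$}).
\end{equation}
By its definition, $\sigma$ is invariant under isometries of $V$ and
additive under orthogonal direct sums.

\begin{proposition}\label{closedprop}
For every odd $h\in R\otimes\g$, we have $d\sigma(h)=\Theta(h)[y_*]$. In
particular, the $\sigma_j\in B$ are cocycles.
\end{proposition}
\begin{proof}
The subalgebra $\g_1\oplus\g_2$ is the same in both cases, so the
$L_\infty$ statement is the constant term of the $A_\infty$ one. We
prove the latter. As $y_*$ is critical, $d\sigma=(dh)[y_*]$. So we must
show that $\{h,h\}[y_*]=0$.

Split $h=h_\ev+h_\od$ by the parity of word length. The part of
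$\{h,h\}$ of odd length is $2X_{h_\ev}(h_\od)$. Identify $t$ with the
central element $\tau^2$. The maps $\phi_y$, for $y\in V(R[[t]])$, are
then exactly the continuous $R$-algebra maps
$R\otimes\hat T(P)\to R\otimes\hat T(\tau)$ which send $P$ to series in
odd powers of $\tau$. Moreover $\phi_y(\rho)=\pm t\,(y,y)$.

Adjoin an odd parameter $\epsilon$ to $R$. The automorphism
$1+\epsilon X_{h_\ev}$ sends letters to sums of words of odd length.
Therefore $\phi_y\circ(1+\epsilon X_{h_\ev})=\phi_{y+y'}$, for some $y'$
divisible by $\epsilon$. The automorphism fixes $\rho$, so
$(y+y',y+y')=(y,y)$. It follows that
\[
 \tfrac12\epsilon\,\{h,h\}[y]=h[y+y']-h[y]=I(y+y')-I(y).
\]
Since $\epsilon^2=0$, this vanishes at the critical point.
\end{proof}

\subsection{The classification}
An even element $\zeta\in R\otimes\g_{\geq3}$ acts on curved cyclic
structures by
\[
 e^\zeta\cdot h=h+\frac{e^{\ad\zeta}-1}{\ad\zeta}
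 \bigl(\{\zeta,h\}-d\zeta\bigr).
\]
We call these \emph{strict} gauge equivalences. They preserve the
curvature.

\begin{theorem}\label{classthm}
Let $R$ be any cdga, and let $v\in V(R)$ be unimodular. There is a
curved cyclic structure over $R$ with curvature $v$ if and only if
$d(v,v)=0$. Suppose that this holds.
\begin{enumerate}
\item[(a)] In the $A_\infty$ case, $h\mapsto([\sigma_j(h)])_{j\geq1}$ is
a bijection from the strict gauge equivalence classes of such
structures to $\prod_{j\geq1}H^{\mathrm{even}}(R)$.
\item[(b)] In the $L_\infty$ case, all such structures are strictly
gauge equivalent.
\end{enumerate}
\end{theorem}

The group $O(V_0)$ is transitive on nonzero vectors of a given square.
So we obtain:

\begin{corollary}
Two structures over $\CC$ with nonzero curvature differ by an isometry
and a strict gauge equivalence if and only if they have the same series
$\sigma$.
\end{corollary}

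The proof of the theorem needs a lemma, in which the differential of
$R$ plays no role.

\begin{lemma}\label{contrlem}
If $v$ is unimodular, then
$\phi_v:(R\otimes\g,\partial_v)\to(\prod_{j\in J}R\tau^{2j+1},0)$ is a
split surjection of complexes of $R$-modules, graded by length. Its
kernel is contractible.
\end{lemma}
\begin{proof}
Choose an odd $\theta\in R\otimes P$ with $\partial_v\theta=1$. Then
$R\otimes P=R\theta\oplus P'$, where $P'$ is killed by $\partial_v$ and
by $\phi_v$, and $\phi_v\theta=\tau$. Decompose the complex by the
number $r$ of letters from $P'$. The part with $r=0$ maps isomorphically
to the target. For $r\geq1$ we obtain, in the two cases,
\[
 \bigl((P'\otimes T(\theta))^{\otimes_Rr}\bigr)_{\ZZ/r}
 \qquad\text{and}\qquad S^r_R(P')\otimes S(\theta).
\]
Left multiplication by $\theta$ contracts $T(\theta)$ and $S(\theta)$.
Since coinvariants of $\ZZ/r$ form a direct summand, both complexes are
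contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classthm}]
Keep $\theta$ as in the lemma. The condition $d(v,v)=0$ is necessary by
Proposition \ref{closedprop}. Next, $e^{s\zeta}\cdot h$ is a structure
over $R[s,ds]$. Its invariants $\sigma_j$ are closed, so their values at
$s=0$ and $s=1$ are cohomologous. Thus the map in (a) is well defined.

\emph{Existence.} Prescribe even cocycles as the values of $\sigma_j$,
for $0\neq j\in J$. Suppose that $h=h_1+\dots+h_k$ has the prescribed
$\sigma_j$ for $2j+1\leq k$, and that $\Theta=\Theta(h)$ vanishes in
lengths less than $k$. For $k=1$ this is automatic. The identity
$d\Theta+\{h,\Theta\}=0$ gives $\partial_v\Theta_k=0$. If $k=2j+1$ with
$j\in J$, the coefficient of $t^j$ in Proposition \ref{closedprop} gives
$\Theta_k\langle v\rangle=d\sigma_j=0$. So $\phi_v\Theta_k=0$ for every
$k$, and the lemma provides $h_{k+1}$ with
$\partial_vh_{k+1}=-\Theta_k$. If $k+1=2j+1$ with $j\in J$, add a
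multiple of $\theta^{k+1}$ to $h_{k+1}$. By \eqref{leadeq}, this lets us
give $\sigma_j$ its prescribed value. The induction continues.

\emph{Uniqueness.} Let $h,h'$ have curvature $v$ and cohomologous
invariants. Suppose that they agree in lengths less than $k$, where
$k\geq2$, and put $\eta=h'_k-h_k$. The equations
$\Theta(h)=\Theta(h')=0$ in length $k-1$ give $\partial_v\eta=0$.

We first arrange that $\phi_v\eta=0$. There is something to do only if
$k=2j+1$ with $j\in J$. In that case
$\eta\langle v\rangle=\sigma_j(h')-\sigma_j(h)=dr$ for some odd $r$. Put
$\nabla=d+X_{h_2}$. The equation $\Theta(h)=0$ in length one says that
$\nabla$ anticommutes with $\partial_v$. Hence $\nabla\theta\in P'$. Now
take $\zeta=-r\theta^k$. As $\partial_v\zeta=0$, the first change that
$e^\zeta$ makes to $h$ is $-\nabla\zeta$, in length $k$. Since
$(-\nabla\zeta)\langle v\rangle=dr$, replacing $h$ by $e^\zeta\cdot h$
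achieves $\phi_v\eta=0$.

By the lemma, $\eta=-\partial_v\zeta'$ with $\zeta'$ even of length
$k+1$. Then $e^{\zeta'}\cdot h$ agrees with $h'$ through length $k$. The
gauges used at this step have length at least $k$, so their infinite
product converges. It carries $h$ to $h'$.
\end{proof}

\section{Characteristic classes and the stable range}
Let $\cS$ be the polynomial algebra on symbols $\sigma_j$, $j\in J$, and
let $\cS^+$ be the subalgebra generated by those with $j\geq1$.
Proposition \ref{closedprop} gives a map
\[
 \kappa:\cS\longrightarrow H(V),
\]
compatible with restriction from $V\oplus W$ to $V$. The leading term
in \eqref{leadeq} is the star with $2j+1$ edges, so $\cS$ is the graded
dual of the graph homology of \cite[Theorem 3.18]{LS}. Our proofs do not
use this interpretation.

If $m\geq1$, then $\kappa$ is injective. To see this, restrict to an
even line. Its Lie superalgebra is purely odd, hence abelian, so its
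cohomology is a polynomial algebra. In that algebra the $\sigma_j$ are
algebraically independent, by \eqref{leadeq}.

\begin{theorem}\label{rangethm}\
\begin{enumerate}
\item[(a)] The map $\kappa$ is an isomorphism in degree $i$ and weight
$w$ whenever $i\leq2n$ or $i+w\leq m-2$.
\item[(b)] If $m\geq1$, then $\kappa$ is not surjective for $i=2n+1$ and
$i+w=m-1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{rangecor}
The map $\kappa$ is an isomorphism when $2i+w<\dim V$, and this bound is
optimal for every $V$ with $V_0\neq0$. In particular, the homology of
$\g(V)$ converges to the graph homology along every increasing sequence
of spaces with $\dim V\to\infty$.
\end{corollary}

\begin{remark}
On graphs, $2i+w$ is the number of half-edges. The last assertion
settles the question of mixed limits left in \cite[Remark 3.15]{LS}.
\end{remark}

We set up some notation for the proof. Let
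\[
 A=S(\Pi\g_1^*)=\CC[c_1,\dots,c_m]\otimes\Lambda[\xi_1,\dots,\xi_{2n}]
 \subset B
\]
be generated by the coordinates of the universal curvature $v$. Choose
the $c_l$ orthonormal, so that $q=q_c+q_\xi$ with
$q_c=\frac12\sum c_l^2$ and $q_\xi$ nilpotent. Let
$\Omega=S_A(\Omega^1)$ be the de Rham algebra of $A$. The inclusion of
$A$ extends to a map of cdgas $\Omega\to B$, which kills $dq$.

For the rest of this section, ``bidegree'' means $(i,a)$. Call a complex
\emph{negligible} if its cohomology lies in the quadrant
\[
 Q=\{(i,a): i\geq2n+1,\ a\geq m-1\}.
\]
This property passes to extensions and direct summands, and it survives
raising $i$ or $a$.

Let $G$ be one of the following functors of the space of letters:
$\CC$, $F$, $F\otimes\id$, $F_\natural$ or $\g=F_\natural/\CC$. Each is
graded by length and carries an action of constant derivations. On
$F(P)\otimes P$ they act through the first factor only. Using graded
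duals, set
\[
 K(G)=A\otimes\Pi G(P)^*,\qquad K_\tau(G)=A\otimes\Pi G(\tau)^*,
\]
with differentials transposed to $\partial_v$ and $\partial_\tau$. A
functional on words of length $k$ has bidegree $(1,k-1)$ in $K(G)$ and
$(k+1,k-1)$ in $K_\tau(G)$. The transpose of $\phi_v$ is then a map of
bigraded complexes $K_\tau(G)\to K(G)$. Let $N(G)$ be its cone. We show
in Lemma \ref{negllem} that $N(\g)$ is negligible.

\begin{proof}[Proof of Theorem \ref{rangethm}]
(a) Adjoin to $\Omega$ an even variable $u$, of the same bidegree as
$q$, with $du=dq$. Then $\kappa$ is induced by the composite
\[
 \cS\longrightarrow\Omega[u]\otimes\cS^+\xrightarrow{\ \Psi\ }B ,
\]
where the first map sends $\sigma_0$ to $q-u$, and $\Psi(u)=0$. Since
$\Omega[u]=\Omega\otimes\CC[q-u]$, the first map is a quasi-isomorphism
by the Poincar\'e lemma. If $(i,a)\notin Q$, then also
$(i-1,a-1)\notin Q$. So it suffices to show that the cone of $\Psi$ is
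negligible.

Filter $B$ by powers of the ideal generated by the coordinates on
$\g_{\geq2}$. Filter the source by powers of the ideal generated by
$\Omega^1$, $u$ and the $\sigma_j$, $j\geq1$. These filtrations are
finite in each bidegree. The associated graded map is the symmetric
algebra over $A$ of a map of complexes of free $A$-modules
\begin{equation}\label{lineq}
 L_0=\bigl(Au\xrightarrow{\,u\mapsto dq\,}\Omega^1\bigr)\oplus
 \bigoplus_{0\neq j\in J}A\sigma_j\ \longrightarrow\ L .
\end{equation}
Here $L\subset K(\g)$ is the part of length at least two. By
\eqref{leadeq}, $\sigma_j$ goes to the functional
$f\mapsto f\langle v\rangle$ on $\g_{2j+1}$.

The cone of \eqref{lineq} is $N(\g)$. Indeed, the length one part of
$K(\g)$ is free on the coordinates $x$ on $\g_1$, and the differential
sends $x$ to $\pm dx\in L$. So $K(\g)$ is the cone of $\Omega^1\to L$.
Under this identification, $dq=(v,dv)$ is the functional
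$f\mapsto f\langle v\rangle$ on $\g_1$. The remaining generators $u$ and
$\sigma_j$ thus correspond, up to sign, to the basis of $K_\tau(\g)$.

Now change one tensor factor at a time. The cone of
$L_0^{\otimes r}\to L^{\otimes r}$ is, up to quasi-isomorphism, an
iterated extension of complexes $N(\g)\otimes_AZ$, with
$Z=L_0^{\otimes s}\otimes_AL^{\otimes(r-1-s)}$. The module $Z$ has a
basis in nonnegative bidegrees, and its differential raises the arity
of basis elements. Filtering by this arity, we express
$N(\g)\otimes_AZ$ as an iterated extension of copies of $N(\g)$ with
raised bidegrees. The filtration is finite in each bidegree, so
$N(\g)\otimes_AZ$ is negligible. Symmetric powers are direct summands of
tensor powers. Therefore the cone of $S_A(L_0)\to S_A(L)$ is negligible,
and so is that of $\Psi$.

(b) The algebra $\cS$ lies in even degrees. Theorem \ref{lowthm}(a)
below provides a nonzero class $\beta_n$ of degree $2n+1$ and weight
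$m-2n-2$.
\end{proof}

\begin{lemma}\label{negllem}
The complex $N(\g)$ is negligible.
\end{lemma}
\begin{proof}
The construction $N$ is contravariant and exact in $G$, and $N(\CC)$ is
acyclic. Hence $N(\g)\to N(F_\natural)$ is a quasi-isomorphism. Also,
$K_\tau(F)$ and $K_\tau(F\otimes\id)$ are acyclic, since $F(\tau)$ is
contractible.

Up to a shift, $K(S)$ is a tensor product of Koszul complexes, one for
each letter. An even letter gives $\Lambda[\xi]\otimes\CC[p]$, with
differential multiplication by $\xi p$; its cohomology is spanned by
$\xi$. An odd letter gives $\CC[c]\otimes\Lambda[p]$, with differential
multiplication by $cp$; its cohomology is spanned by $p$. In both cases
$p$ has length one. So the cohomology of $K(S)$ is a line, of degree
$2n$ in $A$ and of length $m$. Its bidegree is $(2n+1,m-1)$. This proves
the $L_\infty$ case.

Let $\mathfrak l$ be the free Lie superalgebra on $P$. By the
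Poincar\'e--Birkhoff--Witt theorem, symmetrization and multiplication
give an isomorphism $S(P)\otimes U([\mathfrak l,\mathfrak l])\cong T(P)$.
Constant derivations commute with symmetrization and kill
$[\mathfrak l,\mathfrak l]$. So $K(T)$ and $K(T\otimes\id)$ are sums of
copies of $K(S)$ with raised arity. Thus $N(T)$ and $N(T\otimes\id)$ are
negligible.

Next, there is a natural exact sequence
\[
 0\to T_\natural/\CC\to T\otimes\id\to T\to T_\natural\to0 .
\]
The first map sums over cyclic rotations, and the second is
$f\otimes x\mapsto[f,x]$. In length $k\geq1$ this is the periodic
complex of $\ZZ/k$, which is exact in characteristic zero. All the maps
commute with constant derivations; for the second, note that such a
derivation sends $x$ to a scalar. We obtain an exact sequence
\[
 0\to N(T_\natural)\to N(T)\to N(T\otimes\id)\to N(\g)\to0 .
\]
If $(i,a)\notin Q$, the two connecting maps therefore give a surjection
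\[
 H^{i-2,a-2}N(\g)\twoheadrightarrow H^{i,a}N(T_\natural)
 \cong H^{i,a}N(\g).
\]
As $(i-2,a-2)\notin Q$ and $N(\g)$ is bounded below, induction on $i$
finishes the proof.
\end{proof}

\section{Cohomology of Lie algebras of vector fields beyond the stable range}
In this section we assume that $m\geq1$. Let $M$ be the space with the
following basis:
\[
\begin{array}{l|c|c|c}
 & \text{degree} & \text{weight} & \text{arity}\\ \hline
 \alpha_k\quad(k\geq0) & 2k & -2k & 0\\
 \beta_k\quad(k\in\ZZ) & 2k+1 & m-2-2k & m-1\\
 \gamma_k\quad(k\geq1) & 2m-2-2k & 2k & 2m-2
\end{array}
\]

\begin{theorem}\label{lowthm}\
\begin{enumerate}
\item[(a)] For every weight $w<m-2n$, there is a degree-preserving
isomorphism
\[
 H(V)_w\cong(M\otimes\cS^+)_w .
\]
These isomorphisms commute with restriction from $V\oplus W$ to $V$ when
$W_0=0$, in the weights where both are defined.
\item[(b)] The localization $H(V)[q^{-1}]$ is a free
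$\cS[q^{-1}]$-module on $1$ and a class $\beta$ of degree $2m-1$ and
weight $-m$. The group $O(V_0)$ acts on $\beta$ by the determinant.
\end{enumerate}
\end{theorem}

\begin{remark}
The bound in (a) is optimal for all $m\geq1$ and $n\geq0$. Indeed,
$\beta_{n-1}$ has weight $m-2n$ and degree $2n-1$, whereas
$H^{2n-1}(V)=0$ by Theorem \ref{rangethm}(a).
\end{remark}

Both parts rest on a derived form of the classification theorem. Put
$\Omega_\rel=\Omega/(dq)$, and let
$\Phi:\Omega_\rel\otimes\cS^+\to B$ be the map induced by $\Psi$.

\begin{proposition}\label{locprop}
If $f\in\CC[c_1,\dots,c_m]$ is homogeneous and nonconstant, then $\Phi$
becomes a quasi-isomorphism after inverting $f$.
\end{proposition}
\begin{proof}
The differentials are derivations, so they extend to the localizations.
Over $A[f^{-1}]$ the vector $v$ is unimodular. By Lemma \ref{contrlem},
$N(\g)[f^{-1}]$ is contractible, so \eqref{lineq} becomes a homotopy
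equivalence. Also, $dq$ spans a free direct summand of
$\Omega^1[f^{-1}]$. Hence the projection of $L_0$ onto
\[
 L_1=\Omega^1/A\,dq\ \oplus\bigoplus_{0\neq j\in J}A\sigma_j
\]
becomes a homotopy equivalence too. The same then holds for $L_1\to L$
and, in characteristic zero, for $S_A(L_1)\to S_A(L)$.

This last map is the associated graded of $\Phi$ for the filtrations
used above. The algebra $A[f^{-1}]$ has arity zero, while the generators
of $L_1$ and $L$ have positive arity. So the localized filtrations are
finite in each arity, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowthm}]
(a) For each of the complexes $Z$ below, let $\check C(Z)$ be the total
\v Cech complex for the cover of $\CC^m\setminus\{0\}$ by the sets
$c_l\neq0$. The \v Cech degree is added to $i$ and to $a$. Suppose that
$Z$ is free over $\CC[c_1,\dots,c_m]$. The augmented \v Cech complex is
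then exact in the \v Cech direction except at its last term, where the
cokernel is
\[
 Z_\pol=Z\bigl[(c_1\cdots c_m)^{-1}\bigr]\Big/
 \sum_lZ\bigl[(c_1\cdots\widehat{c_l}\cdots c_m)^{-1}\bigr].
\]
So the homotopy fiber of $Z\to\check C(Z)$ is quasi-isomorphic to
$Z_\pol$, with $i$ and $a$ raised by $m$.

A monomial in $B_\pol$ contains a negative power of every $c_l$, and
these contribute at least $m$ to its weight. The $\xi_l$ contribute at
least $-2n$, and all other generators have nonnegative weight. Together
with Proposition \ref{locprop}, this gives
\[
 H(V)_w\cong H(\check CB)_w\cong
 \bigl(H(\check C\Omega_\rel)\otimes\cS^+\bigr)_w
 \qquad(w<m-2n).
\]
It remains to identify $H(\check C\Omega_\rel)$ with $M$.

Let $z$ be an even variable of weight $2$ and arity $0$. Let
$E=\Omega[z]$, with differential $D=d-z\,dq$. Multiplication by $dq$ is,
up to sign, a chain map $\Omega_\rel\to E$. It raises arity by one and
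lowers weight by two. We claim that it is a quasi-isomorphism once any
nonempty set of the $c_l$ is inverted. Multiplication by $dq$ is then
exact on $\Omega$, and it identifies $\Omega_\rel$ with its kernel.
Suppose that $e=\sum_{s\leq r}e_sz^s$ and that $De$ does not involve
$z$. Then $dq\,e_r=0$, so $e_r=dq\,e'$. If $r>0$, adding $D(e'z^{r-1})$
to $e$ lowers $r$. Thus $e$ is congruent, modulo the image of $D$, to an
element of $dq\,\Omega$. This gives both surjectivity and injectivity on
cohomology. We may therefore compute with $\check C(E)$.

Put $O=\CC[z]$ and $O'=\CC[z^{\pm1}]$. Over $O$, the complex $E$ is the
tensor product of a complex in the variables $\xi_l$ with $m$ copies of
\[
 E_1=\bigl(O[c]\to O[c]\,dc\bigr),\qquad
 D(c^k)=(kc^{k-1}-zc^{k+1})\,dc .
\]
On the first factor, the differential is $e^{zq_\xi}\,d\,e^{-zq_\xi}$,
and the exponentials are finite sums. By the Poincar\'e lemma, setting
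$\xi_l=d\xi_l=0$ is a homotopy equivalence from this factor to $O$. This
reduces us to $n=0$. It also proves the compatibility with restriction.

The differential of $E_1$ is injective. In its cokernel, the forms
$c^{2k}dc$ span a copy of $O'\,dc$. The forms $c^{2k+1}dc$ span a copy
of $O'/O$, with $c\,dc$ corresponding to $z^{-1}$. Since $E_1$ is free
over $O$, its tensor powers are derived tensor powers. Now
\[
 O'\otimes^{\mathbb L}_OO'=O',\qquad
 O'\otimes^{\mathbb L}_O(O'/O)=0,\qquad
 (O'/O)\otimes^{\mathbb L}_O(O'/O)=(O'/O)[1].
\]
Hence $H(E)$ is the sum of $O'/O$ in arity $1$ and
$O'\,dc_1\cdots dc_m$ in arity $m$.

Similarly, $E_\pol$ is the $m$-th tensor power of $E_1[c^{-1}]/E_1$. The
cohomology of the latter is the free $O$-module on $dc/c$. So the
homotopy fiber of $E\to\check C(E)$ has cohomology $O$, in arity $2m$,
with generator of weight zero. It maps to zero in $H(E)$, since $2m$
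exceeds both $m$ and $1$. Thus $H(\check CE)$ has a basis made of three
series:
\begin{itemize}
\item arity $1$, with weights $-2,-4,\dots$;
\item arity $m$, with all weights congruent to $m$ modulo $2$;
\item arity $2m-1$, with weights $0,2,4,\dots$.
\end{itemize}
Lowering the arity by one and raising the weight by two gives $M$.

(b) Since $q$ is a cocycle, inverting it commutes with taking
cohomology. Inverting $q$ is the same as inverting $q_c$. Proposition
\ref{locprop} therefore gives an $O(V_0)$-equivariant isomorphism
\[
 H(V)[q^{-1}]\cong H(\Omega_\rel[q^{-1}])\otimes\cS^+ .
\]
Replace each $c_l$ by $c_l(q/q_c)^{1/2}$, where the binomial series is
finite. This equivariant change of coordinates turns $q$ into
$\frac12\sum c_l^2$. The Poincar\'e lemma in the $\xi_l$ again reduces
us to $n=0$.

The connected group $SO(V_0)$ acts trivially on $H(V)$, because its Lie
algebra lies in $\g_2$. So we may pass to the $SO(V_0)$-invariants of
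$\Omega_\rel[q^{-1}]$, and these lift to invariants of $\Omega[q^{-1}]$.
By the first fundamental theorem \cite{We}, the invariants of $\Omega$
are spanned over $\CC[q]$ by
\[
 1,\quad dq,\quad \vol=dc_1\cdots dc_m,\quad
 \beta=\sum_l(-1)^{l-1}c_l\,dc_1\cdots\widehat{dc_l}\cdots dc_m .
\]
We have $dq\,\beta=2q\,\vol$. So in $\Omega_\rel[q^{-1}]$ the forms $dq$
and $\vol$ vanish, and $\beta$ does not. Finally $d\beta=m\,\vol=0$
there. The invariant subcomplex is thus free over $\CC[q^{\pm1}]$ on $1$
and $\beta$, with zero differential.
\end{proof}

\section{Stability maps}
We now determine which classes survive when $V$ is enlarged. The
restriction map $H(V\oplus W)\to H(V)$ is dual to the stability map
$\varphi_{V,W}$ on homology considered in \cite[\S4]{LS}.

\begin{theorem}\label{stabthm}\
\begin{enumerate}
\item[(a)] If $W_0\neq0$, the image of $H(V\oplus W)\to H(V)$ is exactly
$\kappa(\cS)$.
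\item[(b)] If $V_0\neq0$ and $W_0=0$, the image is strictly larger than
$\kappa(\cS)$. More precisely, for $k\geq n$ the class
$\beta_k\in H^{2k+1}(V)$ lies in the image if and only if
$\dim W\leq2(k-n)$.
\end{enumerate}
\end{theorem}

Dualizing (a), and using Corollary \ref{rangecor} and the injectivity of
$\kappa$, we obtain the following.

\begin{corollary}
Suppose that $W_0\neq0$.
\begin{enumerate}
\item[(a)] A homology class of $\g(V)$ is killed by $\varphi_{V,W}$ if
and only if its image in graph homology is zero. If also $V_0\neq0$,
the image of $\varphi_{V,W}$ maps isomorphically onto the graph
homology.
\item[(b)] Two cyclic structures on $V$ over $\CC$, of arbitrary
curvature, have the same characteristic class in the homology of
$\g(V\oplus W)$ if and only if they have the same series $\sigma$.
\end{enumerate}
\end{corollary}

\begin{remark}
Every $\sigma_j$ restricts to zero on the subalgebra $\g_{\geq2}$ of
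vector fields vanishing at the origin. So \cite[Theorem 4.3]{LS} is the
special case of (a) in which the class comes from that subalgebra.
\end{remark}

\begin{proof}[Proof of Theorem \ref{stabthm}]
(a) The image contains $\kappa(\cS)$. For the converse, choose
$e\in W_0$ with $(e,e)=2$. Restriction factors through
$V'=V\oplus\CC e$, so it is enough to treat a class $x\in H(V')$.

The reflection in $e$ fixes $\g(V)$ pointwise. Averaging $x$ over this
reflection therefore does not change its restriction. Since $SO(V'_0)$
acts trivially on $H(V')$, we may assume that $x$ is
$O(V'_0)$-invariant. By Theorem \ref{lowthm}(b) for $V'$, there is an
$r\geq0$ with
\begin{equation}\label{diveq}
 q^rx\in\kappa(\cS)\subseteq H(V').
\end{equation}

Let $\theta$ be the linear Hamiltonian of $\partial_e$. It is odd, and
it commutes with itself and with $\g(V)$. The subalgebra
$\g(V)\oplus\CC\theta$ of $\g(V')$ thus has cohomology $H(V)[\lambda]$,
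where $\lambda$ is an even polynomial variable. Let
$x(\lambda)\in H(V)[\lambda]$ be the restriction of $x$. We must show
that $x(0)$ lies in the subring $C=\kappa(\cS)$ of $H(V)$.

By additivity of $\sigma$, this restriction sends $q$ to $q+\lambda^2$
and fixes the $\sigma_j$ with $j\geq1$. So \eqref{diveq} gives
\[
 (q+\lambda^2)^r\,x(\lambda)\in C[\lambda].
\]
The first factor is a monic polynomial with coefficients in $C$.
Comparing coefficients from the highest power of $\lambda$ downwards, we
see that every coefficient of $x(\lambda)$ lies in $C$.

(b) Write $\dim W=2n'$. If $k\geq n+n'$, then $\beta_k$ has weight less
than $m-2(n+n')$. By Theorem \ref{lowthm}(a), it is the restriction of
the class of the same name on $V\oplus W$. It is nonzero and of odd
degree, so it is not in $\kappa(\cS)$. If $k<n+n'$, then
$H^{2k+1}(V\oplus W)=0$ by Theorem \ref{rangethm}(a).
\end{proof}

\section{Examples and further comments}
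\subsection{Examples}
\begin{example}\label{correx}
The trees other than stars cannot be omitted from $\sigma_j$. Take
$V=\CC^2$ purely even, in the $A_\infty$ case. Choose letters
$\theta_1,\theta_2$ with $\theta_l\langle y\rangle=y_l$ in orthonormal
coordinates. Both
\[
 h=(\theta_1+\theta_1^3)+(\theta_2-\theta_2^3)
 \qquad\text{and}\qquad h'=\theta_1+\theta_2
\]
are curved cyclic structures, being direct sums of one-dimensional
ones. Both have curvature $v=(1,1)$, and for both
$(\mu_{2j}(v,\dots,v),v)=0$ for all $j\geq1$. However, the critical
value of $y-\frac12y^2\pm ty^3$ is $\frac12\pm t+\frac92t^2+O(t^3)$. So
$\sigma(h)=1+9t^2+O(t^3)$ and $\sigma(h')=1$, and the two structures are
not gauge equivalent.

In the arXiv version of \cite{LS}, Theorem 2.8(a) and Corollary 2.11(a)
give the numbers $(\mu_{2j}(v,\dots,v),v)$ as the coefficients of the
normal form and as complete invariants. The example shows that this
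needs amending. The shape of their normal form is correct: over $\CC$,
the structures $h_1+\sum_{j\geq1}b_j\theta^{2j+1}$ with
$\partial_v\theta=1$ realize each sequence $(\sigma_j)_{j\geq1}$ exactly
once, by \eqref{leadeq}.
\end{example}

\begin{example}
In the $L_\infty$ case with $n=0$, the algebra $\g$ is the
finite-dimensional Hamiltonian superalgebra in $m$ odd variables, and
$\beta_0$ is the Berezin integral. Take $m=4$. In weights less than $4$
and degrees $1$ to $6$, Theorem \ref{lowthm} gives one class at each of
\[
 (i,w)=(1,2),\ (2,-2),\ (3,0),\ (4,-4),\ (4,2),\ (5,-2),\ (6,-6),
\]
and no others. This agrees with the computer calculation in
\cite[Table 2]{Ko}. The class at $(4,2)$ is $\gamma_1$.
\end{example}

\begin{example}
In the $A_\infty$ case, the elements of $M$ of negative degree also
contribute. For $n=0$ and every $r\geq0$, the element
$\beta_{-r}\otimes\sigma_1^r$ is a nonzero class of degree $2r+1$ and
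weight $m-2$. So a single weight carries infinitely many independent
unstable classes.
\end{example}

\subsection{What is not determined}
We have not computed $H(V)$ completely. Inside the quadrant $Q$ and in
weights $w\geq m-2n$, we know it only after inverting $q$. Also, Theorem
\ref{stabthm} does not cover the case $V_0=W_0=0$. There, Theorem
\ref{rangethm} shows that the image of restriction is $\kappa(\cS)$ in
degrees at most $\dim V+\dim W$, and we make no claim about higher
degrees.

\end{document}
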